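\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal Hilbert-Krein Structures on Superspace\\
(Massive, Massless and BPS Momenta)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For flat superspace of any dimension, with any number of supercharges and
central charges, we determine the largest number of states that an invariant
Hilbert-Krein structure can retain at a given momentum. If the number of null
supercharges is even, the optimal restriction on the test functions is unique.
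On Minkowski superspace we also find the exact domain and the value of the
zero-mass limit of the scalar product. A nonzero limit is a Hilbert-Krein
structure on this whole domain only for four supercharges. In the other cases
it is one on an explicit, locally defined subspace.
\end{abstract}

\section{Introduction}

In a real basis the odd generators of a supertranslation algebra satisfy
\[
\{Q_\alpha,Q_\beta\}=2q_{\alpha\beta}(P),\qquad \alpha,\beta=1,\dots,n,
\]
where $q(p)=q_p$ is a real symmetric matrix depending linearly on $p\in\R^d$.
Central charges are counted among the components of $p$. If the $Q_\alpha$ are
symmetric operators in a Hilbert space and $Q_s=\sum s_\alpha Q_\alpha$, then
\[
\|Q_s\Phi\|^2=(\Phi,q_P(s,s)\Phi),\qquad s\in\R^n .
\]
So $q_p$ is nonnegative on the spectrum, and the supercharges belonging to its
kernel vanish. The second fact is the familiar shortening of massless and BPS
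multiplets \cite{WB}. On functions on superspace, however, these supercharges
are nonzero Grassmann derivatives. An invariant scalar product can therefore
control the indefinite Berezin product only on a restricted set of functions.
We ask how large this set can be.

Constantinescu \cite{C1} treated the $N=1$ superspace in four dimensions. He
showed that $P_c+P_a-P_T$, formed from the chiral, antichiral and transversal
projections, turns the Berezin product into a definite one, provided that the
spectral measure stays tempered after division by $p^2$. For the massless
measure he gave sufficient restrictions on the test functions. The theory was
developed, again for $N=1$, in \cite{C2,C3,C4}; an extension to $N>1$ is said
to be possible at the end of \cite{C2} but is not carried out there. Krein
structures on general superspaces, with a Hodge operator as fundamental
symmetry, appear in \cite{BGT,GM}; see also \cite{T}. In those works the
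supercharges need not be symmetric for the definite product, so the
obstruction above does not arise.

In this paper $d$, $n$, $q$ and the spectral measure are arbitrary. We prove
that at a momentum with $k$ null supercharges at most $2^{n-k}c_k$ of the $2^n$
components of a superfunction can be retained, where
\begin{equation}\label{ck}
c_{2h}=\binom{2h}{h},\qquad c_{2h+1}=2\binom{2h}{h-1},\qquad c_1=0 .
\end{equation}
The bound is attained for every $k$, and for even $k$ by only one restriction
(Theorem 1). For $N=1$ it follows that the condition on the measure in
\cite{C1} is necessary, and that the restrictions used there are optimal and,
on the light cone, the only optimal ones. We then determine the zero-mass limit
on Minkowski superspace (Theorem 2). With eight, twelve, or more supercharges,
in multiples of four, the limit contains additional states, made of derivatives
transverse to the light cone, which the Berezin product does not see. Nothing
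of this kind happens for $N=1$.

Section 2 contains the computations and Section 3 the two theorems. We work in
momentum space. Component functions are ordinary complex functions, as in
\cite{C2}, and sesquilinear forms are antilinear in the first argument. A
positive measure $\rho$ is tempered if $\int(1+|p|)^{-M}d\rho<\infty$ for some
$M$. On Minkowski space we use the forward cone and $p^2=p_0^2-|\p|^2$.

\section{Supersymmetric functions in momentum space}

Let $\Lambda$ be the complex Grassmann algebra on real generators
$\theta^1,\dots,\theta^n$, with ordered monomials $\theta^A$ and parity
operator $\Pi$. Conjugation reverses the order of factors. The test functions
form the space $\T=\mathcal S(\R^d)\otimes\Lambda$. We begin at a fixed
momentum and write $q$ for $q_p$. For $s\in\R^n$ put
$\partial_s=\sum s_\alpha\partial/\partial\theta^\alpha$ and
\begin{equation}
Q_s=\partial_s+(qs)\cdot\theta,\qquad D_s=\partial_s-(qs)\cdot\theta .
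\end{equation}
Then $\{Q_s,Q_t\}=-\{D_s,D_t\}=2q(s,t)$ and $\{Q_s,D_t\}=0$. The Berezin form is
\begin{equation}
[u,v]=\kappa\int\bar u\,v\,d^n\theta,\qquad \kappa=i^{n(n-1)/2},\qquad
\int\theta^1\cdots\theta^n\,d^n\theta=1 .
\end{equation}
It is Hermitian and nondegenerate. Indeed $[\theta^A,\theta^B]$ vanishes unless
$B$ is the complement $A^c$, and the numbers
$\epsilon_A=[\theta^A,\theta^{A^c}]$ satisfy $|\epsilon_A|=1$,
$\epsilon_{A^c}=\bar\epsilon_A$. Multiplication by $\theta^\alpha$ is symmetric
for this form. So is $\partial_s$, by partial integration and the identity
$\overline{\partial_su}=\Pi\partial_s\bar u$. Hence $Q_s$ and $D_s$ are
symmetric. We call a subspace of $\Lambda$ \emph{invariant} if it is stable
under $\Pi$ and all $Q_s$.

Suppose first that $q>0$. Let $(\cdot|\cdot)$ be the scalar product for which
the $\theta^A$ are orthonormal, with norm $|\cdot|$. Let $\Lambda(g)$ denote
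the automorphism of $\Lambda$ induced by a matrix $g$. We define
\begin{equation}\label{pos}
(u,v)_q=\sqrt{\det q}\;(u|\Lambda(q^{-1})v),\qquad |u|_q^2=(u,u)_q .
\end{equation}
For $g\in SL(n,\R)$ we have
\begin{equation}\label{cov}
[\Lambda(g)u,\Lambda(g)v]=[u,v],\qquad |\Lambda(g)u|_{gqg^T}=|u|_q .
\end{equation}
The operator in the next lemma is, up to phases, the Hodge operator used in
\cite{BGT,GM}, taken for the metric $q$. What we need is its expression through
the supercharges. Square brackets around indices denote antisymmetrization with
total weight one.

\begin{lemma}
Let $q>0$. For $(\cdot,\cdot)_q$ the $Q_s$ are self-adjoint and the $D_s$ are
skew-adjoint. Moreover $(u,v)_q=[u,J_qv]$, where $J_q^2=1$ and
\begin{equation}\label{J}
J_q=(\det q)^{-1/2}\,\Omega,\qquad
\Omega=\bar\kappa\,\Pi^{n+1}Q_{[1}\cdots Q_{n]} .
\end{equation}
In particular $J_q$ preserves every invariant subspace.
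\end{lemma}

\begin{proof}
After a rotation, $q=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. The
monomials are then orthogonal, with
\[
|\theta^A|_q^2=w_A=\prod_{\alpha\notin A}\lambda_\alpha^{1/2}
\prod_{\alpha\in A}\lambda_\alpha^{-1/2},\qquad w_Aw_{A^c}=1 .
\]
The adjoint of $\partial/\partial\theta^\alpha$ is
$\lambda_\alpha\theta^\alpha$, which gives the first assertion. The operator
defined by $(u,v)_q=[u,J_qv]$ is
\begin{equation}\label{hodge}
J_q\theta^A=w_A\bar\epsilon_A\theta^{A^c},
\end{equation}
so $J_q^2=1$. Comparing adjoints for the two forms, we see that $J_q$ commutes
with the $Q_s$ and anticommutes with the $D_s$. The same holds for $\Omega$.
The $Q_s$ and $D_s$ generate $\operatorname{End}\Lambda$, so $J_q\Omega$ is a
scalar. Applying both operators to $1$ gives (\ref{J}).
\end{proof}

For even $n$ the same argument shows that $J_q$ is proportional to
$D_{[1}\cdots D_{n]}$. In the four-dimensional $N=1$ case the covariant
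derivatives form two fermionic oscillators. Chiral, transversal and antichiral
functions have occupation numbers $0,1,2$. Hence $J_q=\pm(P_c+P_a-P_T)$, the
sign depending on the convention for the Berezin integral. This is the operator
of \cite{C1}.

Now let $q\ge0$ have a kernel $Z$ of dimension $k$, with orthogonal projection
$\pi$, and put $r=n-k$. For $s\in Z$ we have $Q_s=D_s=\partial_s$. For a
subspace $W$ let $\partial W$ be the span of all $\partial_sw$ with $s\in Z$,
$w\in W$. We shall see in Section 3 that positivity imposes the condition
\begin{equation}\label{null}
[W,\partial W]=0 .
\end{equation}
We first construct a solution. Diagonalize $q$ by a rotation and call the null
generators $\eta^1,\dots,\eta^k$. Let $\Lambda'$ be the algebra of the other
$r$ generators; Lemma 1 applies to it. Then
$\Lambda=\bigoplus_A\Lambda'\eta^A$, with $A\subset I=\{1,\dots,k\}$. Put
\[
\mathcal F=\begin{cases}
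\{A:|A|=h\},&k=2h,\\
\{A:|A|=h,\ 1\in A\}\cup\{A:|A|=h+1,\ 1\notin A\},&k=2h+1,
\end{cases}
\]
and
\begin{equation}\label{Wstar}
F=\bigoplus_{A\in\mathcal F}\Lambda'\eta^A,\qquad
W^*=F+\bigoplus_{|A|\le h}\Lambda'\eta^A .
\end{equation}
Note that $\dim F=2^rc_k$. For odd $k$ these spaces depend on the unit vector
$t\in Z$ singled out by $\eta^1=t\cdot\theta$. For even $k$ there is no choice,
and
\begin{equation}\label{constraint}
W^*=\{u:\ D_{s_0}D_{s_1}\cdots D_{s_h}u=0
\text{ for all }s_0,\dots,s_h\in Z\} .
\end{equation}
Let $R$ be the orthogonal projection onto $F$. Since $q+\pi>0$ we may set
\begin{equation}\label{star}
(u,v)^*=(Ru,Rv)_{q+\pi},\qquad u,v\in W^* .
\end{equation}
The sets $A$ occurring in $W^*$ form a family closed under taking subsets, and
the members of $\mathcal F$ are maximal in it. Thus $W^*$ is invariant and
$R\,\partial W^*=0$. The $Q_s$ with $s\perp Z$ commute with $R$ and do not
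change when $q$ is replaced by $q+\pi$. By Lemma 1, all $Q_s$ are therefore
symmetric for (\ref{star}). Both $A$ and $A^c$ occur in $W^*$ exactly when
$A\in\mathcal F$. Together with (\ref{hodge}) this gives
\begin{equation}\label{fibrekrein}
J_{q+\pi}F=F,\qquad [u,v]=[Ru,Rv]=(Ru,J_{q+\pi}Rv)_{q+\pi}\quad(u,v\in W^*).
\end{equation}
In particular $W^*$ satisfies (\ref{null}), and the Berezin form has rank
$2^rc_k$ on it.

The next lemma says that this cannot be improved. The numbers $c_k$ are those
of the theorems of Sperner and of Erd\H{o}s, Ko and Rado \cite{EKR}. Passing
from subspaces of a Grassmann algebra to set systems by leading monomials is a
known device \cite{DZ,SW}. Here the leading coefficients are themselves
subspaces, of the indefinite space $\Lambda'$, and Lemma 1 is what allows us to
treat them as subspaces of a Hilbert space. For odd $k$ we use Hoffman's ratio
argument \cite{L}, which is known to extend to projections \cite{Ro,WE}.

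\begin{lemma}
Let $W$ be invariant and satisfy (\ref{null}). Then the Berezin form has rank
at most $2^rc_k$ on $W$. For even $k$, equality holds only if $W=W^*$.
\end{lemma}

\begin{proof}
Assume first that $W$ is maximal among the invariant solutions of (\ref{null}).
We claim that its Berezin complement $W^\perp$ lies in $W$. If not, take the
largest $j\ge0$ for which $V=\partial^jW^\perp$ is not contained in $W$; it
exists because $\partial^{k+1}\Lambda=0$. The space $V$ is invariant,
$V\subset W^\perp$, and $\partial V\subset W\cap W^\perp$. So $W+V$ satisfies
(\ref{null}), a contradiction. It follows that the rank on $W$ is
\begin{equation}\label{rank}
\dim W-\dim W^\perp=2\dim W-2^n .
\end{equation}

To estimate $\dim W$, give $A\subset I$ the weight
$\omega(A)=\sum_{i\in A}(2^k+2^{i-1})$. Different sets have different weights,
and a set with more elements has a larger weight. Write $u=\sum u_A\eta^A$ and
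define
\[
W_A=\{u_A:\ u\in W,\ u_B=0\text{ whenever }\omega(B)>\omega(A)\}.
\]
These are invariant subspaces of $\Lambda'$, and $\dim W=\sum_A\dim W_A$.

Suppose $A\cup B=I$ and $A\cap B=\{i\}$. Let $u,v\in W$ have no terms of weight
above $\omega(A)$ and $\omega(B)$ respectively. The coefficients
$u_{A'},v_{B'}$ contribute to $[u,\partial v/\partial\eta^i]$ only if
$A'\cup B'=I$ and $A'\cap B'=\{i\}$. In that case
$\omega(A')+\omega(B')=\omega(A)+\omega(B)$, so $A'=A$ and $B'=B$. The one
remaining term is, up to a phase, the Berezin product of $u_A$ and $\Pi v_B$ in
$\Lambda'$. By (\ref{null}), $W_A$ and $W_B$ are Berezin orthogonal. By the
last assertion of Lemma 1 they are also orthogonal for the definite product of
$\Lambda'$. If $e_A$ is the orthogonal projection onto $W_A$, we have shown
\begin{equation}\label{orth}
e_Ae_B=0\qquad\text{if }A\cup B=I,\quad |A|+|B|=k+1 .
\end{equation}

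Let $x_j\in[0,1]$ be the mean of $2^{-r}\dim W_A$ over $|A|=j$. Averaging
(\ref{orth}) over the permutations of $I$ gives $x_j+x_{k+1-j}\le1$. For
$1\le j\le h$ we have $\binom{k}{k+1-j}=\binom{k}{j-1}<\binom kj$, and hence
\begin{equation}\label{levels}
\binom kjx_j+\binom{k}{k+1-j}x_{k+1-j}\le\binom kj ,
\end{equation}
with equality only if $x_j=1$ and $x_{k+1-j}=0$.

For $k=2h$ we add these inequalities and $x_0\le1$. The result is
$\dim W\le2^r\sum_{j\le h}\binom kj$, and (\ref{rank}) gives the bound.
Equality requires $W_A=0$ for all $|A|>h$, so that $W\subset W^*$.

For $k=2h+1$ the same summation gives
\[
\dim W\le2^{n-1}+\tau,\qquad \tau=\sum_{|A|=h+1}\tr e_A .
\]
If $h=0$, then $\tau=0$ by (\ref{orth}). Let $h\ge1$, and join two sets of size
$h+1$ when their union is $I$. By passing to complements this is the Kneser
graph of the $h$-subsets of $I$. It has $v=\binom kh$ vertices and degree
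$h+1$, and its adjacency matrix $M$ has the eigenvalues $(-1)^i(h+1-i)$,
$0\le i\le h$ \cite{L}. The least of them is $-h$. So the matrix with entries
$M_{AB}+h\delta_{AB}-k/v$ is positive semidefinite. We pair it with the Gram
matrix $\tr(e_Ae_B)$ and use (\ref{orth}) and the Schwarz inequality:
\[
0\le h\tau-\frac kv\,\tr\Big[\Big(\sum_Ae_A\Big)^2\Big]
\le h\tau-\frac{k\tau^2}{2^rv} .
\]
Thus $\tau\le2^rvh/k=2^r\binom{2h}{h-1}$, and (\ref{rank}) gives the bound.

A general $W$ lies in a maximal one, whose rank is at least as large. This
proves the bound. If $k$ is even and $W$ attains it, then $W\subset W^*$. The
radical of the form on $W^*$ is $\partial W^*$, so $W^*=W+\partial W^*$. By
iteration $W^*=W+\partial^{k+1}W^*=W$.
\end{proof}

In the rest of this section the momentum varies. We consider Minkowski
superspace without central charges in $d\ge3$ dimensions. In a Majorana basis
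\begin{equation}\label{mink}
q_p=p_0+\p\cdot\gamma,\qquad \{\gamma_i,\gamma_j\}=2\delta_{ij},
\end{equation}
with real symmetric matrices $\gamma_1,\dots,\gamma_{d-1}$. For $\p\ne0$ put
$\sigma=\p/|\p|$. The eigenspaces $S_\pm$ of $\sigma\cdot\gamma$ both have
dimension $k=n/2$, and $q_p$ acts on them by $\lambda_\pm=p_0\pm|\p|$. Let
$u_{ab}$ be the component of $u\in\Lambda$ in
$\Lambda^aS_+\otimes\Lambda^bS_-$. This decomposition is smooth in $\sigma$ and
does not depend on $p_0$. On the open forward cone $V_+$ the norm (\ref{pos}),
now written $|\cdot|_p$, is
\begin{equation}\label{weights}
|u|_p^2=\sum_{a,b=0}^k\lambda_+^{k/2-a}\lambda_-^{k/2-b}\,|u_{ab}|^2 .
\end{equation}
Let $\M$ be the space of all $X\in\T$ such that
\begin{equation}\label{jets}
(\partial_0^{\,l}X)_{ab}(|\p|,\p)=0\qquad
\text{for }\p\ne0,\ \text{all }a,b,\text{ and }0\le2l<b-k/2 ,
\end{equation}
where $\partial_0=\partial/\partial p_0$. These conditions compensate the
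negative powers of $\lambda_-$. The negative powers of $\lambda_+$ might seem
to require further conditions at $p=0$, but they do not.

\begin{lemma}
If $X\in\M$, then $(1+|p|)^M|X(p)|_p$ is bounded on $V_+$ for every $M$.
\end{lemma}

\begin{proof}
We may assume that $X$ has a fixed degree $j=a+b$ in $\theta$ and, by
continuity, that $\p\ne0$. For $\lambda_-\ge1$ the assertion is clear. Let
$l_b$ be the least nonnegative integer with $2l_b\ge b-k/2$. Taylor's formula
on the segment from $(|\p|,\p)$ to $p$ gives
$|X_{ab}(p)|\le\lambda_-^{l_b}\sup|\partial_0^{\,l_b}X|$, the supremum being
taken over that segment. Since $\lambda_-\le\lambda_+$,
\begin{equation}\label{taylor}
|X(p)|_p^2\le\sum_{a+b=j}\lambda_+^{k-j+2l_b}\sup|\partial_0^{\,l_b}X|^2 .
\end{equation}
This settles the region $\lambda_-\le1\le\lambda_+$.

Let $\lambda_+\le1$. If all derivatives of $X$ of order less than $s$ vanish at
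the origin, then $|\partial_0^{\,l}X|\le C_l\lambda_+^{s-l}$ on the segment,
for every $l$. So (\ref{taylor}) yields
\begin{equation}\label{tip}
|X(p)|_p^2\le C\lambda_+^{k-j+2s} .
\end{equation}
If $X$ vanishes to infinite order we are done. Otherwise let $Y$ be its lowest
nonzero homogeneous Taylor polynomial, of degree $s$. It remains to show that
$k-j+2s\ge0$.

The conditions (\ref{jets}) are invariant under dilations, so they hold for
$Y(p)=\lim_{\varepsilon\downarrow0}\varepsilon^{-s}X(\varepsilon p)$. Therefore
$Y$ satisfies (\ref{tip}), and by homogeneity it does so on all of $V_+$. Fix
$\sigma$ and let $p(t)=(\cosh t,\sigma\sinh t)$, $t\in\R$. In the decomposition
belonging to this fixed $\sigma$,
\[
|Y(p(t))|_{p(t)}^2=\sum_{a+b=j}e^{(b-a)t}\,|Y_{ab}(p(t))|^2 .
\]
This is a Laurent polynomial in $e^t$, bounded by $Ce^{(k-j+2s)|t|}$. If
$k-j+2s<0$, it tends to zero at both ends and so vanishes identically. The
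curves $p(t)$ cover the unit hyperboloid, so $Y=0$, a contradiction.
\end{proof}

\section{Optimal Hilbert-Krein superspaces}

Let $q$ again be arbitrary and let $\rho$ be a positive tempered measure on
$\R^d$. The indefinite product on $\T$ is
\begin{equation}\label{indef}
\langle X,Y\rangle=\int[X(p),Y(p)]\,d\rho(p).
\end{equation}
For $N=1$ this is, up to conventions, the product with kernel $K_0$ of
\cite{C1}. Translations act by $(U_xX)(p)=e^{ix\cdot p}X(p)$.

A subspace $\D\subset\T$ with a nonnegative Hermitian form $(\cdot,\cdot)$ will
be called \emph{admissible} if it has the following three properties. Here
$\Hc$ is the Hilbert space obtained from $\D$ by factoring out zero vectors and
completing.
\begin{enumerate}
\item[(A1)] $\D$ is stable under $U_x$, $Q_\alpha$ and $\Pi$. The $U_x$ are
isometric, and $Q_\alpha$ and $\Pi$ are symmetric.
\item[(A2)] On $\Hc$ the group $U_x=e^{ix\cdot P}$ is strongly continuous, and
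$\{Q_\alpha,Q_\beta\}=2q_{\alpha\beta}(P)$ holds on $\D$.
\item[(A3)] $|\langle X,Y\rangle|\le\|X\|\,\|Y\|$ on $\D$.
\end{enumerate}
By (A3), $\langle X,Y\rangle=(X,GY)$ for a self-adjoint contraction $G$ on
$\Hc$. If $G^2=1$ we have, as in \cite{C1}, a \emph{Hilbert-Krein structure}.
Nothing is assumed about the form of the scalar product or about the way in
which $\D$ is described.

Put $W_p=\{X(p):X\in\D\}$, and let $\nu(p)$ be the rank of the Berezin form on
$W_p$. It counts the states of momentum $p$ which (\ref{indef}) distinguishes.
Finally let
\[
C_k=\{p:\ q_p\ge0,\ \dim\ker q_p=k\}.
\]
The objects of Section 2 formed with $q_p$ carry the index $p$.

\begin{theorem}
\begin{enumerate}
\item[(i)] For every admissible $\D$ and $\rho$-almost every $p$, we have
$\nu(p)=0$ unless $q_p\ge0$, and
\begin{equation}\label{bound}
\nu(p)\le2^{n-k}c_k\qquad(p\in C_k).
\end{equation}
For even $k$, equality implies that $W_p$ is the space (\ref{constraint}).
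\item[(ii)] If $\rho$ is concentrated on $C_k$, there is a Hilbert-Krein
structure with equality in (\ref{bound}) almost everywhere.
\item[(iii)] The whole space $\T$ has an admissible scalar product if and only
if $\rho$ is concentrated on $C_0$ and $(\det q_p)^{-1/2}d\rho$ is tempered.
\item[(iv)] If $\rho$ is concentrated on $C_0$, the scalar product of every
Hilbert-Krein structure is
\begin{equation}\label{massive}
(X,Y)=\int(X(p),Y(p))_{q_p}\,d\rho(p).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\D$ be admissible, let $E$ be the spectral measure of $P$, and put
$\mu_{X,Y}=(X,E(\cdot)Y)$. Both products are translation invariant, so $G$
commutes with $E$. Comparing Fourier transforms we find, for $X,Y\in\D$ and
Borel sets $B$,
\begin{equation}\label{measures}
(X,GE(B)Y)=\int_B[X(p),Y(p)]\,d\rho,\qquad
\mu_{Q_\alpha X,Y}=\mu_{X,Q_\alpha Y} .
\end{equation}
The second identity also holds with $\Pi$ in place of $Q_\alpha$. By (A2),
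\begin{equation}\label{anti}
\mu_{Q_\alpha Y,Q_\beta Y}+\mu_{Q_\beta Y,Q_\alpha Y}
=2q_{\alpha\beta}(p)\,\mu_{Y,Y} .
\end{equation}

(i) Choose a countable subset of $\D$ which is dense for the Schwartz topology.
Its values span $W_p$ at every $p$, so it is enough to discard null sets for
one pair $X,Y$ at a time.

For $s\in\mathbb Q^n$ the measure $q_p(s,s)\mu_{Y,Y}=\mu_{Q_sY,Q_sY}$ is
nonnegative. Hence $E$ vanishes on the set where $q_p$ has a negative
eigenvalue. By (\ref{measures}), $\nu=0$ almost everywhere on that set.

Next fix $s_0\in\R^n$ and a bounded real Borel function $f$. Put
$s(p)=f(p)\pi_ps_0$ and $\Psi=\sum_\alpha s_\alpha(P)Q_\alpha Y\in\Hc$. By
(\ref{anti}),
\[
\|\Psi\|^2=\int q_p(s(p),s(p))\,d\mu_{Y,Y}=0 .
\]
Consequently
\[
0=(X,G\Psi)=\int f(p)\,[X(p),\partial_{\pi_ps_0}Y(p)]\,d\rho .
\]
As $f$ is arbitrary and $s_0$ may run through a basis, the invariant subspace
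$W_p$ satisfies (\ref{null}) almost everywhere. Lemma 2 now gives (i).

(ii) For odd $k$ we need a unit null vector at almost every $p$. For each
$p\in C_k$ the vectors $t_0$ with $\pi_pt_0=0$ form a proper subspace of
$\R^n$. By Fubini's theorem some $t_0$ has $\pi_pt_0\ne0$ for $\rho$-almost all
$p$. We use $t(p)=\pi_pt_0/|\pi_pt_0|$.

Let $\D^*$ consist of those $X\in\T$ for which $X(p)\in W_p^*$ almost
everywhere and $\int(1+|p|)^M(X(p),X(p))_p^*\,d\rho<\infty$ for all $M$. Define
\begin{equation}\label{optimal}
(X,Y)=\int(X(p),Y(p))_p^*\,d\rho(p).
\end{equation}
The properties of (\ref{star}) give (A1). The map $X\mapsto R_pX(p)$ is an
isometry into $\int^\oplus F_p\,d\rho$, and we show that its range is dense.

Take $p'\in C_k$, with $\pi_{p'}t_0\ne0$ if $k$ is odd. Near $p'$ the spectral
projection of $q_p$ for its $k$ lowest eigenvalues is smooth in $p$, and on
$C_k$ it equals $\pi_p$. The projection $R_p$ is a fixed polynomial in the
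number operators
$\sum(\pi_p)_{\alpha\beta}\theta^\alpha\partial/\partial\theta^\beta$ and, for
odd $k$, $(t\cdot\theta)\partial_t$. So it too extends smoothly. It follows
that $\phi(p)R_pu\in\D^*$ for all $u\in\Lambda$ and all $\phi\in C_c^\infty$
supported near $p'$. A section orthogonal to all these functions vanishes
almost everywhere.

Thus $\Hc=\int^\oplus F_p\,d\rho$, and (A2) holds. By (\ref{fibrekrein}), (A3)
holds with $G=\int^\oplus J_{q_p+\pi_p}$. Hence $G^2=1$, and
$\nu(p)=\dim F_p=2^{n-k}c_k$ almost everywhere.

(iii), (iv) If $\D=\T$, then $\nu=2^n$ everywhere. Since $c_k<2^k$ for $k\ge1$,
part (i) shows that $\rho$ must be concentrated on $C_0$. Assume this from now
on, and let $\D$ be any admissible space.

Diagonalizing $q_p$ shows that
$Q_{[n}\cdots Q_{1]}Q_{[1}\cdots Q_{n]}=\det q_p$. So (\ref{measures}) and (A2)
give $\mu_{\Omega X,\Omega Y}=\det q_p\;\mu_{X,Y}$. Let $f$ run over the
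bounded Borel functions with compact support in $C_0$. The prescription
\[
\hat J\,f(P)X=f(P)(\det q_P)^{-1/2}\,\Omega X
\]
preserves scalar products, and therefore defines an isometry of $E(C_0)\Hc$. By
(\ref{measures}) and Lemma 1,
\begin{equation}\label{GJ}
(f(P)X,G\hat J\,g(P)Y)=\int\bar fg\,(X(p),Y(p))_{q_p}\,d\rho .
\end{equation}
Thus $G\hat J$ is a nonnegative contraction, and
$\int|X(p)|_{q_p}^2d\rho\le\|X\|^2$.

If $\D=\T$, take $X=\phi\,\theta^1\cdots\theta^n$. Then
$\int|\phi|^2(\det q_p)^{-1/2}d\rho$ is finite for every $\phi\in\mathcal S$.
Its square root is a lower semicontinuous seminorm on a Fr\'echet space, hence
continuous, and so the measure is tempered. Conversely, if this measure is
tempered, then $\D^*=\T$ in (ii), because $\det q\;\Lambda(q^{-1})$ is a
polynomial in $q$. This proves (iii).

If $G^2=1$, then (\ref{measures}) gives $E(C_0)=1$. Now $G\hat J$ is a
nonnegative isometry, hence the identity, and (\ref{GJ}) becomes
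(\ref{massive}).
\end{proof}

Let us compare with \cite{C1}. For $N=1$ in four dimensions,
$\sqrt{\det q_p}=p^2$ on $V_+$. So (iii) shows that temperedness of
$d\rho/p^2$, assumed in (2.48) of \cite{C1}, cannot be weakened. On the light
cone $k=2$, and at most $8$ of the $16$ components can be retained. The kernel
of $q_p$ is spanned by a spinor $\xi$ and its conjugate, with
$\xi\sigma^l\bar\xi$ proportional to $p^l$. In the component notation of
\cite{C1}, the condition (\ref{constraint}) reads
\[
p^lv_l(p)=0,\qquad \sigma^lp_l\bar\lambda(p)=0,\qquad
\bar\sigma^lp_l\psi(p)=0,\qquad d(p)=0\qquad(p^2=0).
\]
These are the equations which (2.64)--(2.67) of \cite{C1} impose on the cone.
By (i), every admissible space with eight states obeys them.

The case $k=1$ is quite different. If $\rho$ is concentrated on $C_1$, the
Berezin product vanishes identically on every admissible space. In particular
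the massless $N=1$ superspace in three dimensions has no nonzero Hilbert-Krein
structure.

We now ask whether the massless structure is the limit of the massive ones. Let
$q$ be given by (\ref{mink}), so that $k=n/2$ on the light cone. Let
$d\rho_m=d\p/2p_0$ be the invariant measure on the shell of mass $m\ge0$. For
$m>0$ denote by $(X,Y)_m$ the scalar product (\ref{massive}) on $\T$ belonging
to $\rho_m$. The Lorentz group acts through matrices $g\in SL(n,\R)$ with
$gq_pg^T=q_{Lp}$, by $X(p)\mapsto\Lambda(g)X(L^{-1}p)$. By (\ref{cov}) the
product $(\cdot,\cdot)_m$ is invariant.

Put $\tilde q_p=p_0-\p\cdot\gamma$ and $\nabla_s=D_{\tilde q_ps}$. In
configuration space $\nabla$ is the Dirac operator contracted with the
covariant derivative. When $n=4h$ we define
\begin{equation}\label{local}
\Lc=\operatorname{span}\{\nabla_{[\alpha_1}\cdots\nabla_{\alpha_h]}Y:\
Y\in\T\}.
\end{equation}

\begin{theorem}
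\begin{enumerate}
\item[(i)] For $X\in\T$ the following are equivalent: $X\in\M$;
$\liminf_{m\downarrow0}\|X\|_m<\infty$; $\int|X(p)|_p^2\,d\rho<\infty$ for
every tempered $\rho$ concentrated on $V_+$.
\item[(ii)] On $\M$ the limit $(X,Y)_0=\lim_{m\downarrow0}(X,Y)_m$ exists. It
is zero if $n\equiv2$ mod $4$. If $n=4h$, then
\begin{equation}\label{limit}
(X,X)_0=\sum_{0\le2l\le h}\ \sum_{a=0}^{2h}\int
\frac{(2|\p|)^{h-a}}{(l!)^2}\,
\big|(\partial_0^{\,l}X)_{a,h+2l}\big|^2\,d\rho_0 .
\end{equation}
\item[(iii)] Let $n=4h$. The space $\M$ with this product is admissible for
$\rho_0$. Its completion is a direct integral with fibre dimension
\begin{equation}\label{count}
2^{2h}\sum_{l\ge0}\binom{2h}{h+2l}=2^{n-2}+2^{2h-1}\binom{2h}{h}.
\end{equation}
The summand $l=0$ is the optimal Hilbert-Krein space (\ref{optimal}), and the
other summands form the kernel of $G$. Hence the limit is a Hilbert-Krein
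structure on $\M$ if and only if $n=4$.
\item[(iv)] For every $n=4h$ we have $\Lc\subset\M$, and the closure of $\Lc$
is exactly the summand $l=0$. Thus on $\Lc$ the massive scalar products
converge to an optimal, Lorentz invariant, massless Hilbert-Krein structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $\p\ne0$ and let $m\downarrow0$, so that $\lambda_+\to2|\p|$ and
$\lambda_-\to0$. If (\ref{jets}) fails at $\p$, then (\ref{weights}) tends to
infinity. For $X\notin\M$ this happens on a nonempty open set of $\p$, and
$\|X\|_m\to\infty$ by Fatou's lemma. Choosing $m_j$ with
$\|X\|_{m_j}^2\ge2^j$ then gives a tempered measure $\sum2^{-j}\rho_{m_j}$ for
which the integral diverges. For $X\in\M$ both finiteness statements follow
from Lemma 3, since $1/|\p|$ is locally integrable for $d\ge3$.

(ii) For the same reason we may take the limit under the integral. With $l_b$
as in Lemma 3, the term $(a,b)$ of (\ref{weights}) equals
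\[
\lambda_+^{k/2-a}\,\lambda_-^{k/2-b+2l_b}\,
\Big|\frac1{l_b!}(\partial_0^{\,l_b}X)_{ab}(|\p|,\p)+O(\lambda_-)\Big|^2 .
\]
It tends to zero unless $b=k/2+2l_b$, which is impossible for odd $k$. For
$k=2h$ the surviving terms give (\ref{limit}). Polarization gives the limit for
two different arguments.

(iii) The space $\M$ is stable under $U_x$ and $\Pi$. It is stable under the
$Q_s$ by (i), Lemma 3 and the identity $|Q_su|_p^2=q_p(s,s)|u|_p^2$. Property
(A1) passes to the limit. Formula (\ref{limit}) embeds the completion in the
direct integral over $\rho_0$ of the spaces
\[
\bigoplus_{l,a}\Lambda^aS_+\otimes\Lambda^{h+2l}S_- .
\]
Let $u\in\Lambda$, and let $\phi\in C_c^\infty$ be supported in $\p\ne0$. The
function $\phi(p)\lambda_-^l\,u_{a,h+2l}$ belongs to $\M$ and contributes only
to the term $(l,a)$. So the embedding is onto. By (\ref{jets}), multiplying $X$
by $e^{ix\cdot p}$ or by a polynomial multiplies each
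$(\partial_0^{\,l}X)_{a,h+2l}$ on the cone by the same function. This gives
(A2).

On the cone $X(p)\in W_p^*$, and the terms $l=0$ of (\ref{limit}) are exactly
(\ref{optimal}). By (\ref{fibrekrein}), (A3) holds, with $G$ equal to
$\int^\oplus J_{q_p+\pi_p}$ on this summand and to zero on the others. The
others are present if and only if $h\ge2$. Finally, the coefficients
$\binom{2h}{b}$ with $b\equiv h$ mod $2$ have sum $2^{2h-1}$ and are symmetric
about $b=h$. This gives (\ref{count}).

(iv) Fix $\p\ne0$ and orthonormal bases of $S_\pm$. An antisymmetrized product
in (\ref{local}) is a linear combination, with coefficients independent of
$p_0$, of products $\nabla_{t_1}\cdots\nabla_{t_h}$ with distinct basis vectors
$t_i$, and conversely. We have
\[
\nabla_t=\lambda_-(\partial_t-\lambda_+\,t\cdot\theta)\quad(t\in S_+),\qquad
\nabla_t=\lambda_+(\partial_t-\lambda_-\,t\cdot\theta)\quad(t\in S_-).
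\]
Expand in $\lambda_-$, using $\lambda_+=2|\p|+\lambda_-$. To a term containing
$\lambda_-^l$ and having degree $b$ in $S_-$ assign the order $2l-b$. Condition
(\ref{jets}) says that all orders are at least $-h$, and (\ref{limit}) involves
the terms of order exactly $-h$.

The terms of $Y$ have order at least $-2h$, with equality only for $l=0$,
$b=2h$. Each $\nabla_t$ raises the order by at least one. It raises it by
exactly one only through $2|\p|\partial_t$ with $t\in S_-$. Hence
$\Lc\subset\M$, and the terms of order $-h$ all have $l=0$, $b=h$. They are
multiples of $\partial_{t_1}\cdots\partial_{t_h}Y_{a,2h}$, and these span
$F_p$. Since $\Lc$ is stable under multiplication by $C_c^\infty$ functions of
$p$, it is dense in the summand $l=0$.

The $\nabla_s$ anticommute with $\Pi$ and the supercharges, and a Lorentz
transformation sends $\nabla_s$ to $\nabla_{gs}$. So $\Lc$ is stable under all
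the symmetries. The limit product is Lorentz invariant because each
$(\cdot,\cdot)_m$ is.
\end{proof}

For the usual superspaces the two theorems give the following numbers of states
per momentum.
\begin{center}
\begin{tabular}{c|l|c|c|c}
$n$&example&massive&massless optimum&limit on $\M$\\ \hline
$4$&$d=4$, $N=1$&$16$&$8$&$8$\\
$8$&$d=4$, $N=2$&$256$&$96$&$112$\\
$16$&$d=10$, $N=1$&$65536$&$17920$&$25344$\\
$32$&$d=11$&$2^{32}$&$12870\cdot2^{16}$&$22819\cdot2^{16}$
\end{tabular}
\end{center}

We close with two remarks. The first is about the method of \cite{C1}, which
restricts the test functions until the inverse d'Alembertians cancel. By
Theorem 2, cancellation alone does not produce a Krein space for extended
supersymmetry in four dimensions. For $N=2$ take
$X=p^2\phi(p)\,\theta^1\cdots\theta^8$. Then $|X(p)|_p=|\phi(p)|$, so the
limiting norm is finite, and it is nonzero unless $\phi$ vanishes on the cone.
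But $X$ itself vanishes on the cone, and its massless Berezin product with
every test function is zero. The differential operators in (\ref{local})
exclude such vectors without losing any of the other states.

The second remark is about the scope of the results. We have considered scalar
superfunctions. The bound of Theorem 1 holds for every tempered measure, while
the optimal structure is built on one set $C_k$ at a time. For a measure which
charges several of them, one obtains a Krein space with all the optimal
multiplicities as the orthogonal sum of these structures. For odd $k\ge3$ the
optimal restriction is not unique, since it depends on the null vector $t$, and
we have not classified the optimal restrictions in that case.

\end{document}
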